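\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Algebraic independence by counting points]{Algebraic independence of classes of curves by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Naumann's theorem that over every finite field there are infinitely many curves with algebraically independent classes in the Grothendieck ring of varieties.
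\end{abstract}

\maketitle

\section{Introduction}

For a field $k$, let $K_0(\Var_k)$ be the Grothendieck ring of varieties. It has a generator $[X]$ for each isomorphism class of separated $k$-schemes of finite type, a relation $[X]=[Z]+[X\setminus Z]$ for each closed $Z\subset X$, and its product comes from the fibre product over $k$.

For $k=\C$, J. Kraj\'{\i}\v{c}ek and T. Scanlon found continuum many algebraically independent classes, working with the Grothendieck ring of definable sets \cite{KS}. For finite $k$, N. Naumann constructed an infinite sequence of proper, smooth, geometrically connected curves with algebraically independent classes (\cite{Naumann}, theorems 12 and 17). Recently T. Annala, M. Satriano and E. Sundbo showed that two curves of different genera over a perfect field have independent classes, assuming a weak form of resolution of singularities (\cite{ASS}, corollary 3.23).

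This note gives a simpler proof of Naumann's theorem. The only earlier proof known to me is the original one, which has three stages. The weight filtration on \'etale cohomology reduces the problem to Galois representations. Tannakian duality and a Jacobian criterion then reduce it to showing that each curve has a Frobenius eigenvalue which is multiplicatively independent of those of the preceding curves. Finally, this is verified for the curves $y^p-y=x^{p^n-1}$, with $n$ a large prime, by computing the valuations of two Gauss sums at two places. That computation needs Stickelberger's theorem and a lower bound for Euler's function.

We keep Naumann's curves, and his plan of finding a new eigenvalue at each step by comparing cyclotomic fields. The first two stages are replaced by counting points and taking a leading term. In the third we use a single Gauss sum $g$, whose character has as its order a prime $r$ not seen in the preceding curves. If a power of $g$ lay in the field generated by the earlier eigenvalues, it would be rational. Then $g$ would have valuation $n/2$ at a place where $p$ is unramified, which is impossible for odd $n$. The proof uses no cohomology, no case of the Weil conjectures and no prime factorization of Gauss sums. It quotes only two textbook identities for Gauss sums and two textbook facts on cyclotomic fields, all stated in subsection \ref{DH}. It also gives slightly more: every odd prime $n$ is allowed, and the class of the affine line can be added.

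The separate ingredients are classical, and what is new is their use for this theorem. The point count in lemma \ref{count} is due to H. Davenport and H. Hasse \cite{DH}. Lemma \ref{prime} is an easy case of the Bang--Zsigmondy theorem \cite{Zsigmondy}. That our Gauss sum has no rational power is a special case of results of R. Evans (\cite{Evans77} and \cite{Evans81}, corollary 3; see \cite{Momihara} for an overview). Viewing power sums as elements of a group ring is standard for linear recurrences, see e.g. \cite{HL}, \S 2. We prove what we need of all four.

The note is organized as follows. Section \ref{measure} introduces the counting measure and a criterion for the independence of power sums. Subsection \ref{DH} proves the main result, theorem \ref{main}. The last two subsections are not needed for it. They show that taking leading terms also gives short proofs of two other results of \cite{Naumann}, the theorem on pairs of curves (theorem \ref{two}) and the cohomological criterion (theorem \ref{weight}). We do not discuss the results of \cite{Naumann} on number fields, abelian surfaces or zero dimensional varieties.

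All our rings are commutative and contain $\Z$, so the notion of independence used in \cite{Naumann} takes the following form.

\begin{defn}
Elements $x_i$ of a ring are algebraically independent if no non-zero polynomial with integer coefficients vanishes at them.
\end{defn}

This can be checked on finite subfamilies, and it holds as soon as it holds for the images of the $x_i$ under some ring homomorphism.

\section{A motivic measure}\label{measure}

\subsection{Counting points}\label{counting}

Let $\C^{\N}$ be the ring of complex sequences $(a_s)_{s\ge 1}$ with termwise operations. Given finite fields $k\subset\F_q$, there is a ring homomorphism
\[
\mu_q:K_0(\Var_k)\longrightarrow\C^{\N},\qquad [X]\mapsto\bigl(|X(\F_{q^s})|\bigr)_{s\ge 1}.
\]

For $\gamma\in\C^*$ put $e_\gamma:=(\gamma^s)_{s\ge 1}$. We have $e_\gamma e_{\gamma'}=e_{\gamma\gamma'}$, and the $e_\gamma$ are linearly independent by Vandermonde's determinant. So for a subgroup $\Gamma\subset\C^*$, the $\Z$-span of $\{e_\gamma:\gamma\in\Gamma\}$ is the group ring $\Z[\Gamma]$. If $\Gamma$ is finitely generated and torsion free, this is a ring of Laurent polynomials over $\Z$, and in particular a domain.

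Torsion is easily removed. If $\Gamma$ is finitely generated and its torsion subgroup has order $M$, then $\{\gamma^M:\gamma\in\Gamma\}$ is torsion free. The ring endomorphism
\begin{equation}\label{rho}
(a_s)_{s\ge 1}\mapsto(a_{Ms})_{s\ge 1}
\end{equation}
of $\C^{\N}$ sends $e_\gamma$ to $e_{\gamma^M}$, and it turns $\mu_q$ into $\mu_{q^M}$.

\subsection{Power sums}

For a finite family $\Lambda$ in $\C^*$, repetitions being allowed, we write $S(\Lambda):=\sum_{\lambda\in\Lambda}e_\lambda$. The next statement takes the place of \cite{Naumann}, lemma 14.

\begin{prop}\label{criterion}
Let $\Lambda_0,\ldots,\Lambda_m$ be finite families in $\C^*$. Suppose that each $\Lambda_i$ has a member $\lambda_i$ no positive power of which lies in the group $\Gamma_i$ generated by the $\Lambda_j$ with $j<i$. Then $S(\Lambda_0),\ldots,S(\Lambda_m)$ are algebraically independent.
\end{prop}

\begin{proof}
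Raising all members of all families to the $M$-th power preserves the hypothesis. By (\ref{rho}) we may therefore assume that the group $\Gamma$ generated by all the families is torsion free.

Suppose that $S(\Lambda_0),\ldots,S(\Lambda_i)$ are dependent, with $i$ minimal. Then there is a relation
\[
c_dS(\Lambda_i)^d+\cdots+c_1S(\Lambda_i)+c_0=0\qquad\text{with }c_0,\ldots,c_d\in\Z[\Gamma_i],\quad c_d\neq 0.
\]
Since $\lambda_i$ has infinite order in the finitely generated abelian group $\Gamma/\Gamma_i$, some homomorphism $\Gamma\to\Z$ is zero on $\Gamma_i$ and positive on $\lambda_i$. Use it to grade $\Z[\Gamma]$. The $c_j$ have degree $0$. The top homogeneous component $u$ of $S(\Lambda_i)$ has degree $\delta>0$, because $e_{\lambda_i}$ occurs in $S(\Lambda_i)$ with positive coefficient. In degree $d\delta$ the relation reads $c_du^d=0$, which is impossible in the domain $\Z[\Gamma]$.
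\end{proof}

\section{Algebraic independence}

\subsection{Davenport--Hasse curves}\label{DH}

Fix a prime $p$. For $n\ge 1$ let $Y_n/\F_p$ be the smooth completion of the smooth affine curve
\[
y^p-y=x^{p^n-1}.
\]
A normalized valuation $w$ of $\overline{\F}_p(x,y)$ with $w(x)<0$ satisfies $p\,w(y)=(p^n-1)w(x)$, so $p$ divides $w(x)$. Hence this field has degree $p$ over $\overline{\F}_p(x)$ and is totally ramified at $x=\infty$. It follows that $Y_n$ is geometrically connected and has a single point at infinity, which is rational.

\begin{theorem}\label{main}
Let $k$ be a finite field of characteristic $p$. The class $[\A^1_k]$ and the classes $[Y_n\times_{\F_p}k]$, where $n$ runs through all odd primes, are algebraically independent in $K_0(\Var_k)$.
\end{theorem}

This contains theorems 12 and 17 of \cite{Naumann}, where $n$ runs through the primes exceeding a certain bound $T(p)\ge 2$.

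Here are the facts we quote. Write $\zeta_a$ for a primitive $a$-th root of unity in $\C$. Then $\Q(\zeta_a)\cap\Q(\zeta_b)=\Q$ for coprime $a$ and $b$, and $p$ is unramified in $\Q(\zeta_a)$ if $p\nmid a$ (\cite{Washington}, chapter 2). For a finite field $F$ of characteristic $p$ and non-trivial characters $\chi:F^*\to\C^*$ and $\psi:\F_p\to\C^*$, define the Gauss sum
\[
g(\chi,\psi):=-\sum_{u\in F^*}\chi(u)\,\psi(\tr\,u),
\]
where $\tr$ always denotes the trace to $\F_p$. If $E/F$ is an extension of degree $s$ with norm $N$, then
\begin{equation}\label{gauss}
g(\chi,\psi)\,\overline{g(\chi,\psi)}=|F|\qquad\text{and}\qquad g(\chi\circ N,\psi)=g(\chi,\psi)^s
\end{equation}
(\cite{LN}, theorems 5.11 and 5.14).

Let $\mathcal{G}_n$ be the family of all these Gauss sums for $F=\F_{p^n}$, indexed by the pairs $(\chi,\psi)$. Its members are non-zero elements of $\Q(\zeta_{p(p^n-1)})$.

\begin{lemma}\label{count}
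For all $n,s\ge 1$ we have $|Y_n(\F_{p^{ns}})|=1+p^{ns}-\sum_{g\in\mathcal{G}_n}g^s$.
\end{lemma}

\begin{proof}
Put $F:=\F_{p^n}$ and $E:=\F_{p^{ns}}$. Let $\chi$ and $\psi$ run through all characters of $F^*$ and of $\F_p$, including the trivial ones. For $u\in E^*$, Hilbert's theorem 90 shows that $x^{p^n-1}=u$ has $\sum_\chi\chi(Nu)$ solutions in $E$ and that $y^p-y=u$ has $\sum_\psi\psi(\tr\,u)$ solutions in $E$. Adding the point at infinity and the $p$ points with $x=0$, we get
\[
|Y_n(E)|=1+p+\sum_{\chi,\psi}\ \sum_{u\in E^*}\chi(Nu)\,\psi(\tr\,u).
\]
The inner sum is $|E|-1$ if both characters are trivial. It is $-1$ in the $p-1$ cases where only $\chi$ is trivial, and $0$ if only $\psi$ is trivial. In the remaining cases it is $-g(\chi,\psi)^s$ by (\ref{gauss}).
\end{proof}

\begin{lemma}\label{prime}
For every odd prime $n$ there is a prime $r\neq p$ such that $p$ has order $n$ modulo $r$.
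\end{lemma}

\begin{proof}
It suffices to find a prime factor of $\Phi:=1+p+\cdots+p^{n-1}$ not dividing $p-1$. Suppose there is none. Since $\Phi\equiv n \pmod{p-1}$, it follows that $\Phi$ is a power of $n$ and that $p=1+an$ for an integer $a$. As $n$ is odd,
\[
\Phi\equiv\sum_{j=0}^{n-1}(1+jan)\equiv n\pmod{n^2}.
\]
So $\Phi=n$, whereas clearly $\Phi>n$.
\end{proof}

\begin{lemma}\label{parity}
Let $n\ge 3$ be odd, and let $r\neq p$ be a prime modulo which $p$ has order $n$. There is $g\in\mathcal{G}_n$ such that $g^t\notin\Q(\zeta_b)$ for all $t\ge 1$ and all $b$ prime to $r$.
\end{lemma}

\begin{proof}
Take $g=g(\chi,\psi)$ with $\chi$ of order $r$ and any non-trivial $\psi$, so that $g\in\Q(\zeta_{pr})$. Since $r\nmid p-1$, the character $\chi$ is trivial on $\F_p^*$. An automorphism of $\Q(\zeta_{pr})$ over $\Q(\zeta_r)$ replaces $\psi(\tr\,u)$ by $\psi(\tr\,cu)$ for some $c\in\F_p^*$, and the substitution $u\mapsto u/c$ shows that it fixes $g$. Thus $g\in\Q(\zeta_r)$.

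If $g^t\in\Q(\zeta_b)$, then $g^t\in\Q(\zeta_r)\cap\Q(\zeta_b)=\Q$. By (\ref{gauss}) this gives
\[
g^{2t}=g^t\,\overline{g}^{\,t}=p^{nt}.
\]
As $p$ is unramified in $\Q(\zeta_r)$, there is a valuation $v:\Q(\zeta_r)^*\to\Z$ with $v(p)=1$. We obtain $2v(g)=n$, but $n$ is odd.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $n_1<\cdots<n_m$ be odd primes. Choose a finite field $\F_q$ containing $k$ and all the $\F_{p^{n_i}}$, and write $q=p^{n_if_i}$. Put
\[
\Lambda_0:=(q),\qquad \Lambda_i:=(g^{f_i})_{g\in\mathcal{G}_{n_i}}\quad(1\le i\le m).
\]
By lemma \ref{count},
\[
\mu_q([\A^1_k])=S(\Lambda_0),\qquad \mu_q([Y_{n_i}\times_{\F_p}k])=1+S(\Lambda_0)-S(\Lambda_i).
\]
This change of variables is invertible over $\Z$, so it is enough to check the hypothesis of proposition \ref{criterion}.

For $i=0$ it says that $q$ is not a root of unity. For $i\ge 1$, the families $\Lambda_0,\ldots,\Lambda_{i-1}$ lie in $\Q(\zeta_b)$, where $b:=p\prod_{1\le j<i}(p^{n_j}-1)$. Choose $r$ for $n_i$ by lemma \ref{prime}. Then $r\nmid b$, because the order of $p$ modulo $r$ exceeds every $n_j$ with $j<i$. By lemma \ref{parity}, some member of $\Lambda_i$ has no positive power in $\Q(\zeta_b)$, and hence none in the group generated by $\Lambda_0,\ldots,\Lambda_{i-1}$.
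\end{proof}

\begin{rem}
Only lemma \ref{prime} uses that $n$ is prime. By the Bang--Zsigmondy theorem \cite{Zsigmondy}, its conclusion holds for every odd $n\ge 3$. With this reference the same proof gives theorem \ref{main} with $n$ running through all odd integers $n\ge 3$.
\end{rem}

The cohomological form of the result (\cite{Naumann}, theorem 18) follows as well. Let $\ell$ be a prime invertible in $k$, let $G_k$ be the absolute Galois group of $k$, and let $\Rep_{G_k}\Q_\ell$ be the category of its finite dimensional continuous $\ell$-adic representations. A bar over a variety denotes base change to a separable closure.

\begin{cor}
For every finite field $k$ of characteristic $p$, the classes of $H^1(\overline{Y}_n,\Q_\ell)$, with $n$ an odd prime, are algebraically independent in $K_0(\Rep_{G_k}\Q_\ell)$.
\end{cor}

\begin{proof}
Keep the notation of the last proof, and let $F_q\in G_k$ be the geometric Frobenius of $\F_q$. By the Lefschetz trace formula, the ring homomorphism $[V]\mapsto(\mathrm{Tr}(F_q^s|V))_{s\ge 1}$ sends the class of $H^1(\overline{Y}_{n_i},\Q_\ell)$ to the integer sequence $(1+q^s-|Y_{n_i}(\F_{q^s})|)_{s\ge 1}=S(\Lambda_i)$. We have just shown that these sequences are independent.
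\end{proof}

\subsection{Two curves}

Let $X/\F_q$ be a proper, smooth, geometrically connected curve, and let $\Lambda$ be the family of its Frobenius eigenvalues on $H^1$, viewed in $\C$. By Weil's theorem \cite{Weil}, $\mu_q([X])=1+e_q-S(\Lambda)$ and $|\lambda|=q^{1/2}$ for all $\lambda\in\Lambda$. By Tate's theorem (\cite{Tate}, theorem 1), two curves with the same $\Lambda$ have isogenous Jacobians. Following Naumann, we call $X$ \emph{special} if $q$ is a square and all members of $\Lambda$ equal $+q^{1/2}$.

The next result is \cite{Naumann}, theorem 26. The proof there relies on Skolem's theorem about zeros of linear recurrences, which we do not need.

\begin{theorem}\label{two}
Let $X_1,X_2$ be proper, smooth, geometrically connected curves over a finite field $k$ whose classes in $K_0(\Var_k)$ are algebraically dependent. Then, over some finite extension of $k$, their Jacobians are isogenous or both curves are special.
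\end{theorem}

\begin{proof}
Let $\Lambda_1,\Lambda_2$ be the two families of eigenvalues and $q:=|k|$. By subsection \ref{counting} we may extend $k$ so that the group $\Gamma$ generated by $q,\Lambda_1,\Lambda_2$ is torsion free. Grade $\Z[\Gamma]$ by giving $e_\gamma$ degree $w$ when $|\gamma|=q^{w/2}$. Then $e_q$ has degree $2$, while $h_i:=S(\Lambda_i)$ and $d:=h_1-h_2$ lie in degree $1$. If $d=0$ the Jacobians are isogenous, so assume $d\neq 0$.

The images of $[X_1]-1$ and $[X_2]-[X_1]$ under $\mu_q$ are $e_q-h_1$ and $d$. Hence $P(e_q-h_1,d)=0$ for some non-zero $P\in\Z[U,V]$. Let $P_-$ be the sum of those terms $cU^aV^b$ of $P$ for which $a+b$ is minimal, and $P_+$ the sum of those for which $2a+b$ is maximal. In these two degrees the relation reads
\[
P_-(-h_1,d)=0\qquad\text{and}\qquad P_+(e_q,d)=0.
\]
Dividing by powers of $d$, we see that $-h_1/d$ and $e_q/d^2$ are roots of the non-zero polynomials $P_-(U,1)$ and $P_+(U,1)$. The fraction field of $\Z[\Gamma]$ is purely transcendental over $\Q$, so both quotients are rational numbers.

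Therefore $h_1$ and $h_2=h_1-d$ lie in $\Q d$, and $h_1^2$ and $h_2^2$ lie in $\Q e_q$. For $\lambda\in\Lambda_i$ the coefficient of $e_{\lambda^2}$ in $h_i^2$ is positive, so $\lambda^2=q$. Thus both curves are special over $\F_{q^2}$.
\end{proof}

\subsection{Weight filtration}

Now let $k$ be any finitely generated field and put $R:=K_0(\Rep_{G_k}\Q_\ell)$. For $X/k$ separated and of finite type, the groups $H^j_c(\overline{X},\Q_\ell)$ carry a weight filtration with non-negative weights. Passing to the associated graded is exact and compatible with tensor products (\cite{Deligne}, 3.3 and \cite{Jannsen}, \S 6). By excision and the K\"unneth formula,
\[
\mu^W([X]):=\sum_{i\ge 0}\Gr_i^W(X)\,T^i,\qquad \Gr_i^W(X):=\sum_j(-1)^j[\Gr_i^WH^j_c(\overline{X},\Q_\ell)],
\]
defines a ring homomorphism $K_0(\Var_k)\to R[T]$. This is the measure of \cite{Naumann}, 2.2. The following criterion is theorem 2 there, where it is proved by an induction on iterated derivatives.

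\begin{theorem}\label{weight}
Let $X_1,\ldots,X_m/k$ be separated and of finite type. Suppose that the $a_i:=\Gr_0^W(X_i)$ are integers and that the $b_i:=\Gr_1^W(X_i)$ are algebraically independent in $R$. Then the $\mu^W([X_i])$, and hence the $[X_i]$, are algebraically independent.
\end{theorem}

\begin{proof}
Given a non-zero $P\in\Z[U_1,\ldots,U_m]$, let $H$ be the lowest non-zero homogeneous part of $P(a_1+U_1,\ldots,a_m+U_m)$, and let $d$ be its degree. Since $\mu^W([X_i])\equiv a_i+b_iT \pmod{T^2}$, the coefficient of $T^d$ in $P(\mu^W([X_1]),\ldots,\mu^W([X_m]))$ is $H(b_1,\ldots,b_m)\neq 0$.
\end{proof}

For $X$ proper, smooth and geometrically connected we have $\Gr_0^W(X)=1$ and $\Gr_1^W(X)=-[H^1(\overline{X},\Q_\ell)]$. So such varieties have independent classes whenever their first cohomology groups do.

\end{document}
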